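# Higher Steinmann relations: all syzygies in type A, and the exact order for every real arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Norledge and Ocneanu proved that a function on the chambers of the adjoint braid arrangement whose first derivatives are semisimple has all its derivatives semisimple. Equivalently, the relations among the chambers are generated in codimension two. We prove that the $i$-th syzygies are generated in codimension at most $2i$ for every $i$, and we determine exactly which codimensions occur. For an arbitrary real arrangement, we give a homological formula for all syzygies, the exact order of derivatives that must be checked, and the exact number of terms needed in generating relations. We evaluate the last two for all irreducible finite Coxeter arrangements.

## 1. Introduction

### 1.1 Setting

Let $k$ be any field. Let $\Phi$ be a finite set of nonzero vectors spanning a real vector space $V$ of dimension $r\ge2$. A **flat** always means a subspace spanned by a subset of $\Phi$. These are the "semisimple flats" of [LNO].

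The flats of codimension one form the **adjoint arrangement** $\mathcal A$. Every flat is an intersection of hyperplanes of $\mathcal A$, but the converse can fail. Faces are the relatively open faces of $\mathcal A$, ordered by $F\le G$ if $F\subseteq\overline G$. The set of chambers is $\mathrm{Ch}$.

For a subspace $X$, let $\mathcal F(X)$ be the space of $k$-valued functions that are constant on the chambers of some finite set of linear hyperplanes of $X$. We identify functions that agree off finitely many hyperplanes.

Orient every subspace of $V$. For a hyperplane $Y$ of $X$, define the jump $\partial_Y:\mathcal F(X)\to\mathcal F(Y)$ by
$$\partial_Yg(y)=g(y+\epsilon v)-g(y-\epsilon v).$$
Here $y$ is generic, $\epsilon>0$ is small, and $v$ points into the half-space whose oriented boundary is $Y$.

A **flag** of length $p$ is a sequence of subspaces $V=Y_0\supset\dots\supset Y_p$ with $\operatorname{codim}Y_j=j$. It is **admissible** if every $Y_j$ is a flat. Put $D_{Y_\bullet}=\partial_{Y_p}\cdots\partial_{Y_1}$ and
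$$\mathcal S_m=\{f\in\mathcal F(V): D_{Y_\bullet}f=0\text{ for all inadmissible flags of length}\le m+1\},\qquad \mathcal S_\infty=\bigcap_m\mathcal S_m .$$

Call a function on a flat *semisimple* if it jumps only across flats. Then $f\in\mathcal S_m$ means that all admissible derivatives of $f$ of order at most $m$ are semisimple. In particular, $\mathcal S_0$ is the space of functions on $\mathrm{Ch}$. Define
$$\mathrm{Rel}=\mathcal S_\infty^{\perp}\subseteq k[\mathrm{Ch}],\qquad \Gamma=k[\mathrm{Ch}]/\mathrm{Rel}.$$
By Proposition 5 below, $\mathrm{Rel}$ is the space of linear relations among the Dynkin elements of Aguiar and Mahajan [AM] for the arrangement $\{\alpha^\perp:\alpha\in\Phi\}$.

In type $A_{n-1}$ we have $\Phi=\{e_a-e_b:a\neq b\}$. The admissible derivatives are then, up to sign, the forest derivatives of [LNO]. By [LNO, §1.5], our notion of semisimplicity is theirs. Thus $\mathcal S_1$ is cut out by the four-term Steinmann relations, and $\mathcal S_\infty$ consists of the semisimply differentiable functions.

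### 1.2 Previous results

The main theorem of Liu, Norledge and Ocneanu [LNO, Theorem 4.3] is that $\mathcal S_1=\mathcal S_\infty$ in type A, in characteristic zero. Norledge and Ocneanu [NO] then proved that this space is spanned by indicator functions of permutohedral cones. They identified $\Gamma$ with the Lie algebra $\mathbf{Zie}$, with chambers corresponding to Dynkin elements. These are the strongest results I know of on the sufficiency of the Steinmann relations. Both concern only type A and only first syzygies.

For general point configurations, linear relations among simplices and among chambers were studied in [AGZ] and [Al]. The idea of locating chamber relations at intersection points outside the configuration goes back to that work. The link between cones and Orlik–Solomon relations appears in [BV]. Proposition 5 belongs to this circle of ideas, and I do not claim it as new.

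### 1.3 New results

We first define the syzygies. For a face $F$, let $\Gamma(F)\subseteq\Gamma$ be the span of the chambers $C\ge F$. The inclusions $\Gamma(G)\subseteq\Gamma(F)$ for $F\le G$ make $\Gamma(\cdot)$ a representation of the face poset.

The indecomposable projective representations are the $Q_G$, where $Q_G(F)=k$ for $F\le G$ and $Q_G(F)=0$ otherwise. Let $b_i(G)$ be the multiplicity of $Q_G$ in the $i$-th term of the minimal projective resolution of $\Gamma(\cdot)$. Evaluating this resolution at $F=\{0\}$ gives an exact sequence
$$\cdots\to\bigoplus_Gk^{b_2(G)}\to\bigoplus_Gk^{b_1(G)}\to k[\mathrm{Ch}]\to\Gamma\to0 .$$
If $\mathrm{Rel}(G)$ denotes the relations involving only chambers $C\ge G$, then
$$b_1(G)=\dim\Big(\mathrm{Rel}(G)\Big/\sum_{G'>G}\mathrm{Rel}(G')\Big).$$
So $b_1(G)$ counts the new relations at $G$, $b_2(G)$ counts the new relations among relations, and so on.

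**Theorem 1.** *Let $\Phi$ be of type $A_{n-1}$ and let $i\ge1$. There is a face $G$ of codimension $c$ with $b_i(G)\ne0$ if and only if*
$$i+1\le c\le\min(2i,\;n-2).$$
*In particular, the minimal resolution has length $n-3$.*

The main theorem of [LNO] is the case $i=1$ of the bound $c\le 2i$. Theorem 1 rests on the following formula, which is analogous to Hochster's formula for monomial ideals. For a subspace $W$, let $P_W$ be the poset of flats $X$ with $W\subseteq X\ne V$.

**Theorem 2.** *For every $\Phi$, every face $G$ and every $i\ge0$,*
$$b_i(G)=\dim\widetilde H_{\operatorname{codim}G-i-1}(P_{\operatorname{span}G};k).$$

Next we find the correct form of the theorem of [LNO] for arbitrary $\Phi$. Let $W$ be a subspace that is not a flat. A **cover** of $W$ is a flat containing $W$ as a hyperplane. Put
$$\rho(W)=\dim\sum_{L\text{ a cover of }W}L/W,\qquad \kappa=\max_{W\text{ not a flat}}\rho(W).$$
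Clearly $1\le\kappa\le r-1$.

**Theorem 3.** *Let $\Phi$ be arbitrary.*

*(a) For $m\ge 0$, we have $\mathcal S_m=\mathcal S_\infty$ if and only if $m\ge\kappa-1$.*

*(b) If $\kappa=1$, then $\mathrm{Rel}=0$. If $\kappa\ge2$, then $\mathrm{Rel}$ is spanned by relations with at most $2^\kappa$ terms, and every spanning set contains a relation with at least $2^\kappa$ terms.*

**Theorem 4.** *(a) The irreducible finite Coxeter root systems of rank at least three have the following values.*

| Type | $\kappa$ | Order to be checked | Terms needed |
|---|---|---|---|
| $A_n\ (n\ge3),\ B_3,\ H_3$ | 2 | 1 | 4 |
| $B_n\ (n\ge4),\ F_4,\ H_4$ | 3 | 2 | 8 |
| $D_n\ (n\ge4)$ | $n-1$ | $n-2$ | $2^{n-1}$ |
| $E_6$ | 4 | 3 | 16 |
| $E_7$ | 5 | 4 | 32 |
| $E_8$ | 7 | 6 | 128 |

*(b) Let $\Phi=\{e_a-e_b: ab\text{ an edge}\}$ for a connected simple graph on at least three vertices. Let $\sigma$ be the largest size of an inclusion-minimal $a$–$a'$ vertex separator, over all nonadjacent pairs $a,a'$, with $\sigma=0$ for a complete graph. Then $\max(\kappa,2)=\max(\sigma,2)$.*

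So the statement of [LNO] fails in every irreducible type of rank at least four other than A. In those types no family of four-term relations suffices. It also fails when one pair of opposite roots is deleted from $A_{n-1}$ with $n\ge5$, since then $\kappa=n-2$.

### 1.4 Standard facts used

Homology of a poset means homology of its order complex over $k$, with $\widetilde H_{-1}(\emptyset)=k$.

* **(F1)** The proper part of a geometric lattice of rank $p\ge1$ has reduced homology only in degree $p-2$, of dimension $|\mu(\hat0,\hat1)|$ [Fo]. This homology is spanned by the fundamental cycles of the Boolean sublattices generated by bases of atoms [Bj].
* **(F2)** Pointwise comparable order-preserving maps are homotopic. If $\widehat P,\widehat P'$ are obtained from $P,P'$ by adjoining top elements, then $\widehat P\times\widehat P'$ minus its top is homotopy equivalent to the join $P*P'$ [Q, §1].
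* **(F3)** Passing to dual cones preserves linear relations among indicator functions of closed convex cones [Ba, §IV.1].

## 2. Preliminaries

**The Jacobi identity.** Regard $g\in\mathcal F(X)$ as an oriented polyhedral chain. Its boundary is $\sum_Y\partial_Yg$. Hence, for $Z$ of codimension two in $X$,
$$\sum_{Z\subset Y\subset X}\partial_Z\partial_Yg=0. \tag{1}$$
This says that the jumps of $g$ along a small circle around a generic point of $Z$ sum to zero.

**Orthant functions.** Let $W$ have codimension $c$, and let $\alpha_1,\dots,\alpha_c\in\Phi$ project to a basis of $V/W$. Let $\lambda_1,\dots,\lambda_c$ be the dual coordinates. For $J\subseteq[c]$ put
$$f_J=\prod_{j\in J}\mathbf 1[\lambda_j>0],\qquad Z_J=\bigcap_{j\in J}\ker\lambda_j=W+\operatorname{span}(\alpha_j:j\notin J).$$
Directly from the definition of the jump, we have:

**(O)** The derivative of $f_J$ along a flag is nonzero exactly when the flag has the form $V\supset Z_{J_1}\supset\dots\supset Z_{J_p}$ with $J_1\subset\dots\subset J_p\subseteq J$. It then equals $\pm f_{J\setminus J_p}$ on $Z_{J_p}$.

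For $h$ in a chamber, the Dynkin element [AM, §14.1] is
$$\theta_h=\sum_E(-1)^{\dim E}\,\mathtt H_E .$$
The sum is over the closed faces $E$ of the arrangement $\{\alpha^\perp\}$ in $V^*$ on which $h\ge0$, and the $\mathtt H_E$ are independent symbols.

**Proposition 5.** *The space $\mathcal S_\infty$ is spanned by the indicator functions of the full-dimensional cones generated by subsets of $\pm\Phi$. Its dimension is $\sum_X|\mu(X,V)|$, summed over the lattice of flats. The space $\mathrm{Rel}$ is the space of linear relations among the Dynkin elements.*

*Proof.* Every nonzero derivative of such an indicator function is, up to sign, the indicator function of a face of the cone. These faces span flats, so the function lies in $\mathcal S_\infty$.

Conversely, let $f\in\mathcal S_\infty$ have no nonzero derivative of order greater than $p$. Its derivatives of order $p$ are constants. If $p=0$, then $f$ is constant. Otherwise, for each flat $X$ of codimension $p$, the constants attached to flags ending at $X$ form a top-dimensional cycle of the open interval $(X,V)$, by (1).

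By (O), an orthant function $f_{[p]}$ with $W=X$ gives a nonzero multiple of the fundamental cycle of its Boolean sublattice. It gives zero at the other flats of codimension $p$. By (F1), all top cycles arise from combinations of such functions. Subtracting them from $f$ lowers $p$. This proves the first two assertions.

The coefficient of $\mathtt H_E$ in $\theta_h$, as a function of $h$, is up to sign the indicator function of the cone dual to $E$. That cone is generated by a subset of $\pm\Phi$. Conversely, the dual of any cone generated by a subset of $\pm\Phi$ is a union of closed faces $E$. Its indicator function is therefore an integer combination of theirs. By (F3), the coefficient functions span $\mathcal S_\infty$, which proves the last assertion. ∎

**Localization.** Let $F$ be a face and $W=\operatorname{span}F$. Let $\mathcal A_W$ consist of the hyperplanes of $\mathcal A$ that contain $W$. The map $G\mapsto G+W$ is a bijection from the faces $G\ge F$ to the faces of $\mathcal A_W$.

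For $f\in\mathcal S_0$, let $f_F$ be the function that is constant on the chambers of $\mathcal A_W$ and agrees with $f$ on the chambers $C\ge F$. Let $\mathcal S^W$ be the space of functions in $\mathcal S_\infty$ that are constant on the chambers of $\mathcal A_W$.

**Lemma 6.** *If $f\in\mathcal S_m$, then $f_F\in\mathcal S_m$. Consequently, evaluation on the chambers $C\ge F$ identifies $\mathcal S^W$ with $\Gamma(F)^*$.*

*Proof.* The function $f_F$ is invariant under translation by $W$. So $D_{Y_\bullet}f_F=0$ unless every $Y_j$ contains $W$. In that case $D_{Y_\bullet}f_F$ is invariant under $W$ and under positive scaling, and it agrees with $D_{Y_\bullet}f$ near a point of $F$. It therefore vanishes if $D_{Y_\bullet}f$ does.

It follows that $\mathcal S_\infty$ and $\mathcal S^W$ have the same restrictions to the chambers $C\ge F$. The space of these restrictions is $\Gamma(F)^*$, and restriction is injective on $\mathcal S^W$. ∎

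## 3. The resolution: proof of Theorem 2

Give each face the orientation of its span, and write $[G:G']$ for the incidence number of a facet $G'$ of $G$.

Fix a face $F$ with span $W$. Let $K(F)$ be the vector space with basis the symbols
$$[G;X_1,\dots,X_p],\qquad p\ge0,$$
where $G\ge F$ is a face, $V=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_p$ is any chain of flats, and $G\subseteq X_p$. Give this symbol degree $\operatorname{codim}G-p$, which is nonnegative. Define
$$d[G;X_\bullet]=(-1)^p\sum_{\substack{G'\text{ facet of }G\\ G'\ge F}}[G:G']\,[G';X_\bullet]+\sum_{j=1}^p(-1)^j[G;X_1,\dots,\widehat{X_j},\dots,X_p].$$
The two parts of $d$ anticommute, and each squares to zero. So $K(F)$ is a cochain complex.

**Step 1: $H^i(K(F))=0$ for $i>0$.**

Use the spectral sequence of the finite filtration by $p$. Fix a chain $X_\bullet$. The cones $(G+W)/W$ with $F\le G\subseteq X_p$ form a complete pointed fan in $X_p/W$. The first part of $d$ is therefore the differential of the augmented cellular chain complex of a sphere, possibly the empty sphere. Its homology is one-dimensional, spanned by the sum of the faces that are open in $X_p$.

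So the first page has one generator for each chain with $X_p\supseteq W$, in degree $\operatorname{codim}X_p-p$.

Omitting $X_p$ induces zero on this page, because it sends the generator to a cycle of less than top dimension in $X_{p-1}$. Omitting $X_j$ with $j<p$ sends generator to generator. Hence the first page is the direct sum of $k$ in degree zero and, for each flat $X$ with $W\subseteq X\ne V$, the augmented chain complex of the open interval $(X,V)$.

A chain with $X_p=X$ is a $(p-2)$-simplex of that interval. By (F1), homology occurs only for $p=\operatorname{codim}X$, which is total degree zero.

**Step 2: $H^0(K(F))\cong\mathcal S^W$.**

A symbol has degree zero exactly when $X_\bullet$ is an admissible flag and $G$ is open in $X_p$. So an element $g$ of degree zero is a family of functions $g_{X_\bullet}\in\mathcal F(X_p)$, each constant on the cones $G+W$. The family is indexed by the admissible flags with $X_p\supseteq W$.

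Consider the coefficients of $dg$ at symbols $[G';X_\bullet]$ in which $X_\bullet$ is a flag. They vanish exactly when, for every such flag and every hyperplane $Y\supseteq W$ of $X_p$,
$$\partial_Yg_{X_\bullet}=\begin{cases}g_{(X_\bullet,Y)}&\text{if $Y$ is a flat},\\0&\text{otherwise.}\end{cases}$$
Let $f$ be the member of the family with $p=0$. These equations say that $f\in\mathcal S^W$ and $g_{X_\bullet}=D_{X_\bullet}f$.

The remaining coefficients of $dg$ belong to flags with one intermediate member omitted. They then vanish by (1), since the terms of (1) in which $Y$ is not a flat are zero. So $g\mapsto f$ is the required isomorphism.

**Step 3: dualization.**

For $F\le F'$, the complex $K(F')$ is the quotient of $K(F)$ obtained by discarding the symbols with $G\not\ge F'$. On $H^0$, the quotient map is restriction to the chambers $C\ge F'$. By Steps 1 and 2 and Lemma 6, the dual complexes $K(F)^*$ form a resolution of the representation $\Gamma(\cdot)$.

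This resolution is projective. Its $i$-th term has one copy of $Q_G$ for each chain in $P_{\operatorname{span}G}$ with $\operatorname{codim}G-i$ elements.

For a representation $M$, put
$$T_G(M)=M(G)\Big/\sum_{G'>G}\operatorname{im}M(G').$$
Then $T_G(Q_{G'})$ is $k$ if $G'=G$, and is zero otherwise. The functor $T_G$ kills the differentials of a minimal resolution. Since any two projective resolutions are homotopy equivalent, $b_i(G)$ is the dimension of the $i$-th homology of $T_G$ applied to our resolution.

That complex is, up to sign, the augmented cochain complex of $P_{\operatorname{span}G}$. Its $i$-th term consists of the cochains of dimension $\operatorname{codim}G-i-1$. ∎

## 4. Type A: proof of Theorem 1

For a nonempty finite set $I$, let $V_I$ be the sum-zero subspace of $\mathbb R^I$. Write $x_B=\sum_{b\in B}x_b$. The flats are the spaces $V_\pi=\bigoplus_{B\in\pi}V_B$, where $\pi$ is a partition of $I$.

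Thus $P_W$ is the poset of partitions with at least two blocks such that $x_B$ vanishes on $W$ for every block $B$. Filters of the partition lattice defined by block sizes are studied in [EH]. We need a vanishing theorem for the filters defined by these zero-sum conditions.

**Proposition 7.** *Let $W\subseteq V_I$ be any subspace, of codimension $c$. If $\widetilde H_j(P_W)\ne0$, then $c\ge2(j+1)$.*

*Proof.* We use induction on $c$, for all $I$ at once. If $c=0$, then $P_W$ is empty and $j=-1$. Assume $c\ge1$.

For a flat hyperplane $H=V_A\oplus V_B$ containing $W$, let $W_A$ and $W_B$ be the projections of $W$ to the two summands. Let $c_A$ and $c_B$ be their codimensions in $V_A$ and $V_B$.

Suppose that $W=W_A\oplus W_B$ for some such $H$. For $X=V_\pi\in P_W$, put
$$X'=(X\cap V_A)\oplus(X\cap V_B).$$
This is the flat of the common refinement of $\pi$ and $(A|B)$, and it contains $W$. The map $X\mapsto X'$ preserves order, and $X\supseteq X'\subseteq H$. By (F2), $P_W$ is contractible, contrary to the hypothesis.

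Hence $W\subsetneq W_A\oplus W_B$ for every such $H$. This gives
$$c\ge c_A+c_B+2. \tag{2}$$

Choose a root $\alpha\notin W$. Let $P'$ be obtained from $P_W$ by deleting the hyperplanes that do not contain $\alpha$. The map $X\mapsto X+\mathbb R\alpha$ retracts $P'$ onto $P_{W+\mathbb R\alpha}$, and it is a homotopy equivalence by (F2).

The deleted elements $H$ are maximal in $P_W$. So there is an exact sequence
$$\widetilde H_j(P_{W+\mathbb R\alpha})\to\widetilde H_j(P_W)\to\bigoplus_H\widetilde H_{j-1}\big((P_W)_{<H}\big).$$
If the left term is nonzero, induction gives $c-1\ge2(j+1)$.

Otherwise the summand on the right is nonzero for some $H=V_A\oplus V_B$. A flat between $W$ and $H$ is the direct sum of a flat of $V_A$ containing $W_A$ and a flat of $V_B$ containing $W_B$. By (F2),
$$(P_W)_{<H}\simeq P_{W_A}*P_{W_B},$$
where the two posets are formed in $V_A$ and $V_B$.

By the Künneth formula for joins, there are $u,v$ with $u+v=j-2$ such that $\widetilde H_u(P_{W_A})$ and $\widetilde H_v(P_{W_B})$ are nonzero. Induction gives
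$$c_A+c_B\ge2(u+1)+2(v+1)=2j.$$
Now (2) gives $c\ge2j+2$. ∎

**Necessity in Theorem 1.** Suppose $b_i(G)\neq0$ with $i\ge1$, and let $W=\operatorname{span}G$ have codimension $c$. By Theorem 2, $\widetilde H_{c-i-1}(P_W)\ne0$. Proposition 7 gives $c\ge2(c-i)$, that is, $c\le2i$.

We have $c\ge i\ge 1$, so $G$ lies in a hyperplane of $\mathcal A$ and $P_W$ is nonempty. Hence $c-i-1\ge0$. Finally, $W$ is not a flat, since otherwise $P_W$ would have a least element. In particular $W\ne0$, so $c\le n-2$.

**Sufficiency in Theorem 1.** Let $i+1\le c\le\min(2i,n-2)$ and put $t=c-i$. Then $1\le t\le c/2$. Write
$$[n]=\{1\}\sqcup T_1\sqcup\dots\sqcup T_t\sqcup R,$$
where $|T_\ell|=2$ for $\ell<t$, $|T_t|=c-2(t-1)\ge2$, and $|R|=n-1-c\ge1$. For $u\in T_\ell$ put
$$A_u=\{1\}\cup T_1\cup\dots\cup T_{\ell-1}\cup\{u\},\qquad H_u=\{x_{A_u}=0\}.$$
The $c$ forms $x_{A_u}$ are linearly independent on $V_{[n]}$, by triangularity in the coordinates outside $R$. So $W=\bigcap_uH_u$ has codimension $c$. It is the span of some face $G$.

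Choose two elements in each $T_\ell$. Consider the nonempty sets $U$ of chosen elements that contain at most one element from each $T_\ell$. They form the face poset of the boundary of the $t$-dimensional cross-polytope.

For each $U$, the sets $A_u$ with $u\in U$ are nested. So $\bigcap_{u\in U}H_u$ is a flat, and it lies in $P_W$. By independence, distinct $U$ give distinct flats. Hence the order complex of $P_W$ contains a $(t-1)$-sphere as a subcomplex.

We claim that $P_W$ has dimension at most $t-1$. Let $V_\pi\supseteq W$. Since $V_R\subseteq W$, the set $R$ lies in one block of $\pi$.

The space $W$ also contains a vector $w$ with $w_1=1$ and $w_u=(-1)^\ell$ for $u\in T_\ell$. Exactly $t$ coordinates of $w$ outside $R$ equal $(-1)^{t-1}$. Every block disjoint from $R$ has $w$-sum zero, so it contains one of these $t$ coordinates. Thus $\pi$ has at most $t+1$ blocks, which proves the claim.

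The fundamental cycle of the sphere is therefore not a boundary. So $\widetilde H_{t-1}(P_W)\ne0$, and $b_i(G)\ne0$ by Theorem 2. ∎

**The case $i=1$.** Theorem 1 shows that $\mathrm{Rel}$ is the sum of the $\mathrm{Rel}(G)$ with $\operatorname{codim}G=2$. Let $f\in\mathcal S_1$. For such $G$, the function $f_G$ lies in $\mathcal S_1$ and has no nonzero derivative of order above two. So $f_G\in\mathcal S_\infty$, and $f$ annihilates $\mathrm{Rel}(G)$. Hence $\mathcal S_1=\mathcal S_\infty$, which is the theorem of [LNO].

**Example.** For $n=5$ there are 370 chambers. There are 30 pairs of hyperplanes whose intersection is not a flat. Each such intersection contains 10 faces of codimension two, and each of these has $b_1=1$.

For the 40 rays through the permutations of $\pm(1,1,1,-1,-2)$, the poset $P_W$ consists of three points, so $b_2=2$. The other rays pass through permutations of $(1,-1,0,0,0)$ and $(1,1,-1,-1,0)$, and their posets are contractible. The resolution is
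$$0\to k^{80}\to k^{300}\to k^{370}\to\Gamma\to0 .$$
It gives $\dim\Gamma=150$, in agreement with Proposition 5.

## 5. The exact order: proof of Theorem 3

**Sufficiency in (a).** As in [LNO], the tool is the Jacobi identity. It is enough to show that $\mathcal S_m=\mathcal S_{m+1}$ whenever $m\ge\kappa-1$.

Suppose $f\in\mathcal S_m\setminus\mathcal S_{m+1}$, and put $c=m+2$. In every flag of length $c$ along which $f$ has nonzero derivative, $Y_1,\dots,Y_{c-1}$ are flats. For some such flag, $W=Y_c$ is not a flat. Since $\rho(W)\le\kappa<c$, some hyperplane $H$ of $V$ contains all the covers of $W$.

Among the flags ending at $W$ with $D_{Y_\bullet}f\ne0$, choose one that maximizes
$$j=\max\{\ell:Y_\ell\not\subseteq H\}.$$
Since $Y_{c-1}$ is a cover of $W$, we have $j\le c-2$. Also $Y_{j+1}=Y_j\cap H$.

Apply (1) between $Y_j$ and $Y_{j+2}$, and then apply the remaining jumps. It follows that $Y_{j+1}$ can be replaced by a different intermediate subspace $Y'$ while keeping the derivative nonzero. But $Y'\ne Y_j\cap H$, so $Y'\not\subseteq H$. This contradicts the maximality of $j$.

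If $\kappa=1$, we obtain $\mathcal S_0=\mathcal S_\infty$ and $\mathrm{Rel}=0$. Assume from now on that $\kappa\ge2$.

**Necessity in (a).** Choose a non-flat $W$ with $\rho(W)=\kappa$, of largest possible dimension. Let $U$ be the sum of its covers. We claim that $U=V$.

If not, choose $\gamma\in\Phi\setminus U$. Then $W'=W+\mathbb R\gamma$ is not a flat, since otherwise it would be a cover of $W$ not contained in $U$. For each cover $L$ of $W$, the flat $L+\mathbb R\gamma$ is a cover of $W'$. So $\rho(W')\ge\kappa$, contradicting the choice of $W$.

Thus $W$ has codimension $\kappa$. It has covers $L_j=W+\mathbb R\alpha_j$, where $\alpha_1,\dots,\alpha_\kappa\in\Phi$ project to a basis of $V/W$. Form the corresponding orthant functions.

For $J\subsetneq[\kappa]$, the space $Z_J=\sum_{j\notin J}L_j$ is a flat, whereas $Z_{[\kappa]}=W$ is not. By (O),
$$f_J\in\mathcal S_\infty\quad(J\subsetneq[\kappa]),\qquad f_{[\kappa]}\in\mathcal S_{\kappa-2}\setminus\mathcal S_\infty. \tag{3}$$
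This completes the proof of (a).

**Proof of (b).** By (a), $\mathcal S_\infty$ is cut out of $\mathcal S_0$ by equations $D_{Y_\bullet}f(y)=0$, with $y$ generic and flags of length at most $\kappa$. Each equation involves at most $2^\kappa$ chambers. These equations span $\mathrm{Rel}$.

By (3), any spanning set of $\mathrm{Rel}$ contains an element $z$ with $f_{[\kappa]}(z)\ne0$. The hyperplanes $\ker\lambda_j$ belong to $\mathcal A$, so every chamber has a sign vector in $\{\pm\}^\kappa$. Let $\bar z\in k[\{\pm\}^\kappa]$ be the image of $z$.

The element $\bar z$ is nonzero, and by (3) it is annihilated by every $f_J$ with $J\ne[\kappa]$. The $2^\kappa$ functions $f_J$ form a basis of the functions on $\{\pm\}^\kappa$. So the common kernel of those with $J\ne[\kappa]$ is one-dimensional. It is spanned by the alternating sum of all sign vectors.

Hence $\bar z$ has $2^\kappa$ nonzero terms, and $z$ has at least that many. ∎

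## 6. Root systems and graphs: proof of Theorem 4

We begin with an observation about root systems.

**Lemma 8.** *Let $W$ be a non-flat containing no root, and let $L\ne L'$ be covers of $W$. Then the root system $\Phi\cap(L+L')$ is irreducible.*

*Proof.* Decompose the flat $H=L+L'$ as the direct sum of the spans of its irreducible components. A flat hyperplane of $H$ is obtained by replacing one summand with a flat hyperplane of that summand.

If $L$ and $L'$ altered different summands, then $W=L\cap L'$ would be a flat. So they alter the same summand. Any other summand would lie in $W$, which contains no root. ∎

### Upper bounds

The bound $\kappa\le r-1$ suffices for $B_3,H_3,F_4,H_4,D_n$ and $E_8$.

**Types A and B.** Let $W$ be a non-flat. Pass to the quotient by $\operatorname{span}(\Phi\cap W)$. This preserves $\rho(W)$. Up to rescaling and repetition, the nonzero images of the roots again form a system of type A or B, respectively. So we may assume that $W$ contains no root. We may also assume that $W$ has two distinct covers $L,L'$.

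Every flat is a direct sum of irreducible pieces with disjoint coordinate supports $J$. In type A the pieces are the $V_J$. In type B they have the form $\mathbb R^J$ or $\{x\in\mathbb R^J:\sum_j\pm x_j=0\}$. In both types, the intersection of a flat with a coordinate hyperplane is therefore a flat.

If a coordinate $x_j$ vanished on $W$ but not on some cover, then $W$ would be the intersection of that cover with $\{x_j=0\}$, and hence a flat. So all covers have the same support $J$ as $W$.

By Lemma 8, $H=L+L'$ is a single piece with support $J$. Its dimension is $\dim W+2$.

* In type A, all covers lie in $V_J=H$. So $\rho(W)\le2$.
* In type B, all covers lie in $\mathbb R^J$, and $|J|\le\dim H+1$. So $\rho(W)\le3$.

**Types $E_6$ and $E_7$.** Normalize the roots to have squared length 2. We must exclude $\rho(W)=r-1$. In that case $W$ is a line containing no root, and its covers span $V$.

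By Lemma 8, any two distinct covers span a flat of type $A_3$. In $A_3$, the planes $x_a=0$ meet every flat in a flat. So the two covers are planes of the form $x_a+x_b=0$. They meet in the line through a permutation of $(1,1,-1,-1)$.

Fix $w\in W$ of squared length 4. It follows that every cover $L$ is spanned by two orthogonal roots $w/2\pm u_L$, where $u_L$ is a unit vector orthogonal to $w$.

For $L\ne L'$, the inner product of the roots $w/2+u_L$ and $w/2+u_{L'}$ is $1+u_L\cdot u_{L'}$. This is an integer, and $|u_L\cdot u_{L'}|<1$. So $u_L\perp u_{L'}$.

Thus $w/2$ and the $u_L$ form an orthonormal basis of $V$. The roots $w/2\pm u_L$ generate a lattice $D_r$, of determinant 4, with finite index $N$ in the root lattice. The lattices $E_6$ and $E_7$ have determinants 3 and 2. We would get $4=3N^2$ or $4=2N^2$, which is impossible. Hence $\kappa\le r-2$.

### Lower bounds

In each row below, $w$ is not proportional to a root, and the listed planes are flats containing $w$. The last column is the dimension of their sum modulo $\mathbb Rw$. We put $\tau=(1+\sqrt5)/2$.

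| Type | $w$ | Covers of $\mathbb Rw$ | $\rho\ge$ |
|---|---|---|---|
| $A_n$ | $e_1+e_2-e_3-e_4$ | $\langle e_1-e_3,e_2-e_4\rangle$, $\langle e_1-e_4,e_2-e_3\rangle$ | 2 |
| $B_3$ | $(1,1,1)$ | $\langle e_j,w-e_j\rangle$, $j=1,2$ | 2 |
| $H_3$ | $(\tau,1,0)$ | $\langle e_1,e_2\rangle$, $\langle e_3,(\tau,1,\tau^{-1})\rangle$ | 2 |
| $B_n$, $n\ge4$ | $e_1+e_2+e_3+e_4$ | $\langle e_1+e_j,w-e_1-e_j\rangle$, $j=2,3,4$ | 3 |
| $F_4$ | $(1,1,1,0)$ | $\langle e_j,w-e_j\rangle$, $j=1,2,4$ | 3 |
| $H_4$ | $(1,1,0,0)$ | $\langle e_1,e_2\rangle$, $\langle w\pm(e_3+e_4)\rangle$, $\langle w\pm(e_3-e_4)\rangle$ | 3 |
| $D_n$ | $2e_1$ | $\langle e_1+e_j,e_1-e_j\rangle$, $2\le j\le n$ | $n-1$ |

The table uses the following standard coordinates for the roots.

* $F_4$: the vectors $\pm e_a$, $\pm e_a\pm e_b$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$.
* $H_3$: the vectors $\pm e_a$ and the cyclic permutations of $\frac12(\pm\tau,\pm1,\pm\tau^{-1})$.
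* $H_4$: the vectors $\pm e_a$, $\frac12(\pm1,\pm1,\pm1,\pm1)$ and the even permutations of $\frac12(\pm\tau,\pm1,\pm\tau^{-1},0)$.

Finally, $E_6,E_7,E_8$ contain subsystems $D_5,D_6,D_8$. The vector $2e_1$ of the subsystem lies in the root lattice and has squared length 4. Proportional lattice vectors have a rational ratio, so it is not proportional to a root. The last row of the table then gives $\kappa\ge4,5,7$, respectively. With Theorem 3, this proves part (a).

### Graphs

Let $I$ be the vertex set. The flats are the $V_\pi$ for which every block of $\pi$ induces a connected subgraph.

Let $Z$ be a minimal $a$–$a'$ separator. Let $A$ and $A'$ be the components of $I\setminus Z$ containing $a$ and $a'$. Then $W=V_{A\cup A'}$ is not a flat.

By minimality, each $z\in Z$ has neighbours in both $A$ and $A'$. So $V_{A\cup A'\cup\{z\}}$ is a cover of $W$. These covers are independent modulo $W$, which gives $\kappa\ge\sigma$.

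Conversely, let $W$ be a non-flat with $\rho(W)\ge3$. By the bound for type A, $W$ is a flat of the full type A system, say $W=V_\pi$. Its covers arise by merging two blocks of $\pi$ so that all blocks become connected.

There is more than one cover, so $\pi$ has exactly one disconnected block $B$. The covers merge $B$ with distinct connected blocks $C_1,\dots,C_s$, where $s\ge\rho(W)$. Each $C_j$ is adjacent to every component of $B$.

Choose two components $A,A'$ of $B$. Choose an inclusion-minimal set $Z\subseteq I\setminus(A\cup A')$ separating them. It is a minimal $a$–$a'$ separator for any $a\in A$ and $a'\in A'$, and it meets every $C_j$. Hence $\sigma\ge\rho(W)$. This proves part (b). ∎
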